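\documentclass[11pt]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,booktabs}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\EQ}{\mathbb E_{\mathbb Q}}
\newcommand{\pr}{\mathbf P}
\newcommand{\ex}{\mathbf E}
\newcommand{\m}{\mathfrak m}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[L\'evy processes among moving traps]{The quenched asymptotics for L\'evy processes in moving Poissonian potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u^\omega(t,x)$ be the survival probability of a symmetric L\'evy process in a Poissonian potential of intensity $\rho$ whose points move as independent Brownian motions with diffusivity $D$. For the simple random walk among moving traps, the almost sure decay is known to be exponential in every dimension. We show that long jumps change this. If the L\'evy density decays like $\exp(-\theta(\log|z|)^\beta)$, $\beta\ge1$, then $u^\omega$ decays exponentially if and only if $d\beta>2$. In the subexponential range we compute exact almost sure limits. For example, for the isotropic $\alpha$-stable process,
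\[
\log u^\omega(t,x)\sim-2\pi(2+\alpha)\rho D\,\frac t{\log t}\quad(d=2),\qquad
\log u^\omega(t,x)\sim-4(1+\alpha)\rho\sqrt{Dt/\pi}\quad(d=1,\ \alpha>1).
\]
On the line there is a further transition at $\alpha=1$, and we identify the limit at and below it. In all these stable cases the quenched constant is the annealed one at intensity $(1+\alpha/d)\rho$. For $d=1$ and $1<\beta<2$ we obtain the rate $t^{\beta/2}$, again with its constant.
\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the nonlocal parabolic Anderson problem
\begin{equation}\label{pam}
\partial_tu=Lu-V^\omega u,\qquad u(0,\cdot)\equiv1,\qquad V^\omega(s,x)=\sum_{w\in\omega}W(x-w_s).
\end{equation}
Here $L$ generates a symmetric L\'evy process $(X_t,\pr_x)$ in $\R^d$ with L\'evy measure $\nu$. The \emph{traps} $w\in\omega$ start from a Poisson point process of intensity $\rho>0$ and move as independent Brownian motions with generator $D\Delta$. Their law is denoted by $\Q$. The profile $W\ge0$ is bounded, vanishes outside a ball $B(0,a)$, and is not a.e.\ zero. We study the survival probability
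\[
u^\omega(t,x)=\ex_x\Big[e^{-\int_0^tV^\omega(s,X_s)\,ds}\Big].
\]
By time reversal, for each $t$ it has the same law as the solution of \eqref{pam}. Our concern is its \emph{quenched} ($\Q$-almost sure) behaviour, as opposed to the \emph{annealed} behaviour of $\EQ u^\omega$.

For immobile traps ($D=0$) the annealed asymptotics is due to Donsker and Varadhan \cite{DV}. The quenched asymptotics for Brownian motion is due to Sznitman \cite{Sz}; see also \cite{Fu}. Kaleta and Pietruska-Pa{\l}uba \cite{KP} discovered that for jump processes the quenched rate is governed by the tail of $\nu$. For polynomial tails, and for tails $\exp(-\theta(\log|z|)^\beta)$, they found the rate with different upper and lower constants, and they asked whether the limit exists. Wang \cite{Wa} improved the lower bound for stable processes and treated profiles of infinite range.

For moving traps the annealed exponent is of order $\sqrt t$, $t/\log t$ and $t$ in dimensions $1$, $2$ and $d\ge3$. For a diffusing particle in $d\le2$ it is asymptotic to $\rho v(t)$, where
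\begin{equation}\label{v}
v(t)=4\sqrt{Dt/\pi}\quad(d=1),\qquad v(t)=4\pi Dt/\log t\quad(d=2);
\end{equation}
see \cite{BL,BB,MOBC,DGRS,PSSS}. The quenched picture is different. Drewitz, G\"artner, Ram\'irez and Sun \cite{DGRS} proved that the quenched survival probability of the simple random walk decays exponentially in \emph{every} dimension. Their proof uses the multiscale analysis of Kesten and Sidoravicius \cite{KS}, and the exponent is not explicit.

We determine how this picture depends on the jumps. The tails are measured on the scale
\[
-\log\nu(z)\sim\theta(\log|z|)^\beta,\qquad |z|\to\infty,
\]
so that stable processes correspond to $\beta=1$, $\theta=d+\alpha$. The results are collected in Table 1.

\smallskip
(1) \emph{The quenched decay is exponential if and only if $d\beta>2$} (Theorem \ref{t:dich}). The exponential bound needs only a moment condition and irreducibility, so it also covers all lighter tails.

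(2) \emph{For polynomial tails in $d=2$, and in $d=1$ with $\theta>2$, one has $\log u^\omega\sim-(\theta/d)\rho v(t)$} (Theorem \ref{t:poly}). The remaining stable processes on the line, those with $\alpha\le1$, are treated in Theorem \ref{t:stable}. For $\alpha<1$ the motion of the traps is irrelevant, and for $\alpha=1$ the limit is given by a variational problem for a time-dependent interval. The proof includes $D=0$ in any dimension as a degenerate case, where it shows that the lower bound of \cite{Wa} is the limit.

(3) \emph{For $d=1$ and $1<\beta<2$ one has $\log u^\omega\sim-\theta(\rho v(t))^\beta$} (Theorem \ref{t:log}). So every rate $t^\gamma$ with $\frac12<\gamma<1$ occurs, for processes with finite moments of all orders.

\begin{table}[ht]
\small
\begin{tabular}{lccl}
\toprule
process or tail of $\nu$ & $d$ & rate $\eta(t)$ & $\lim\eta(t)^{-1}\log u^\omega(t,x)$\\
\midrule
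$\alpha$-stable, $\alpha<1$ & 1 & $t^{1/(1+\alpha)}$ & $-\min_{r>0}\{2(1+\alpha)\rho r+\lambda r^{-\alpha}\}$\\[2pt]
Cauchy & 1 & $\sqrt t$ & $-\inf_{r(\cdot)}\{4\rho\,\ex\sup_{s\le1}(Y_s+r(s))+\lambda\int_0^1ds/r(s)\}$\\[2pt]
$|z|^{-1-\alpha+o(1)}$, $\alpha>1$ & 1 & $\sqrt t$ & $-4(1+\alpha)\rho\sqrt{D/\pi}$\\[2pt]
$|z|^{-2-\alpha+o(1)}$, $\alpha>0$ & 2 & $t/\log t$ & $-2\pi(2+\alpha)\rho D$\\[2pt]
$e^{-\theta(\log|z|)^\beta}$, $1<\beta<2$ & 1 & $t^{\beta/2}$ & $-\theta\,(4\rho\sqrt{D/\pi})^\beta$\\[2pt]
$e^{-\theta(\log|z|)^2}$ & 1 & $t$ & $0$\\[2pt]
$d\beta>2$, or lighter & any & $t$ & $\liminf$ and $\limsup$ lie in $(-\infty,0)$\\
\bottomrule
\end{tabular}
\smallskip
\caption{Quenched asymptotics among Brownian traps. Here $\lambda$ is the principal Dirichlet eigenvalue of the stable process in the unit ball, and $Y$ is the Brownian motion with generator $D\Delta$.}
\end{table}

We do not prove that the limit exists in the last line of the table, and we do not find the true rate in the line above it. For $d=1$, $\beta=1$, $\theta\le2$ the limit is obtained only for stable processes.

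Sections \ref{s:up} and \ref{s:low} contain the general upper and lower bounds, and Section \ref{s:spec} applies them. In the lower bound, as in \cite{KP,Wa}, the process makes one jump to a distant clearing. The same idea is the rare stretch strategy for copolymers \cite{BG}. A clearing that lasts for time $t$ has probability about $e^{-\rho v(t)}$, so one is found at distance about $e^{\rho v(t)/d}$. At the threshold $d=1$, $\beta=2$ a single jump is not enough. There we lower the density of traps slightly on each of many nested scales, using a change of measure in the spirit of \cite{GT}.

The main difficulty is the upper bound. The potential depends on time, so the integrated density of states used in \cite{Fu,KP,Wa} is not available. The annealed bound loses the factor $\theta/d$, and the process can jump over traps or from one clearing to another. We first replace each trap by a large cell, which is a crude form of Sznitman's enlargement of obstacles. We then observe the path only along a sparse progression of times with a random phase. These observations have negligible entropy, and yet they detect almost all the traps that have to be avoided. The latter fact comes from the renewal argument behind the Pascal principle of \cite{MOBC}. The sampled path is then handled in three ways. For $\beta=1$ we use fractional moments, a tool from polymer models \cite{DGLT,Wei}. For $1<\beta<2$ we prove a majorization between the jumps and the clearings. For $d\beta>2$ we use a short chaining argument in place of \cite{KS}.

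\section{Preliminaries}

\subsection{L\'evy processes}
The process $X$ has characteristic exponent $\xi\cdot A\xi+\int(1-\cos\xi\cdot z)\,\nu(dz)$ and Dirichlet form $\mathcal E$. We use two assumptions.
\begin{itemize}
\item[\bf(P)] On every ball, the law of $X_1$ dominates a positive multiple of Lebesgue measure.
\item[\bf(T)] $\nu(dz)=\nu(z)dz$, $\ \nu_*(r):=\inf_{0<|z|\le r}(\nu(z)\wedge1)>0$ for all $r$, and $-\log\nu(z)\sim\theta(\log|z|)^\beta$ as $|z|\to\infty$. Here $\beta\ge1$, $\theta>0$, and $\theta>d$ if $\beta=1$.
\end{itemize}
Let $X^{(r)}$ be $X$ with its jumps larger than $r$ removed, and put
\[
H(r)=\|A\|r^{-2}+\int(1\wedge|z|^2r^{-2})\,\nu(dz).
\]
Under {\bf(T)} we have $-\log\nu_*(r)\sim\theta(\log r)^\beta$ and $H(r)\le Cr^{-\gamma}$ for $r\ge1$. One can take $\gamma=2$ if $\beta>1$, and any $0<\gamma<2\wedge(\theta-d)$ if $\beta=1$. The next two lemmas are standard.

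\begin{lemma}\label{l:H}
For all $t,r,k>0$,
\begin{itemize}
\item[(a)] $\pr_0\big(\sup_{s\le t}|X^{(r)}_s|\ge k\sqrt d\,r\big)\le2de\,(tH(r))^k$;
\item[(b)] $\pr_0(|X_s|<r\text{ for all }s\le t)\ge e^{-CtH(r)}$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) We may assume $tH(r)<1$. Define $h>0$ by $e^{hr}=1/(tH(r))$. We have $(hr)^2\le e^{hr}$, and $\cosh(hy)-1\le(y/r)^2e^{hr}$ for $|y|\le r$. So each coordinate $\xi$ of $X^{(r)}$ satisfies $\log\ex_0e^{\pm h\xi_t}\le tH(r)e^{hr}=1$. Now apply Doob's inequality.

(b) Let $B=B(0,r/2)$. The test function $(r/2-|x|)_+$ shows that the semigroup killed outside $B$ has $L^2$ norm at least $e^{-CtH(r)}$. By symmetry this norm is at most $\sup_x\pr_x(X_s\in B\text{ for all }s\le t)$, which is at most the probability in (b).
\end{proof}

\begin{lemma}\label{l:jump}
Assume {\bf(T)}.
\begin{itemize}
\item[(a)] There are $c>0$ and $M_0\ge1$ such that for all $x,y$ and all Borel $E\subset B(y,1)$,
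\[
\pr_x\big(X_1\in E,\ X_s\in B(x,M_0)\cup B(y,M_0)\text{ for all }s\le1\big)\ge c|E|\,\nu_*(|x-y|+M_0).
\]
In particular {\bf(P)} holds.
\item[(b)] If $\beta=1$ and $d/\theta<\delta\le1$, there is $C$ such that for all $T,\ell\ge2$ and $s\le T$,
\[
\sum_{z\in\ell\Z^d}\pr_0\big(X_s\in z+[-2\ell,2\ell]^d\big)^\delta\le(T\ell)^C.
\]
\end{itemize}
\end{lemma}
\begin{proof}
(a) Write $X-x$ as the sum of a compound Poisson process with L\'evy density $\nu\wedge1$ and an independent L\'evy process $X'$. Choose $M$ so that $\sup_{s\le1}|X'_s|<M$ with probability at least $1/2$. On this event, require the compound Poisson part to make exactly one jump, lying in $E-x-X_1'$. This gives (a) with $M_0=2M+1$.

(b) Fix $\theta'\in(d/\delta,\theta)$ and $k=\theta'/\gamma$. For $|z|\ge C\ell$ put $r=|z|/(2k\sqrt d)$. By the Mecke formula, the paths with a jump larger than $r$ contribute at most $T(4\ell)^d\sup_{|y|>r}\nu(y)$ to the probability. By Lemma \ref{l:H}(a), the other paths contribute at most $C(Tr^{-\gamma})^k$. Both bounds are at most $(T\ell)^C|z|^{-\theta'}$, and $\delta\theta'>d$.
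\end{proof}

\subsection{Moving Poisson potentials}
Let $Y$ be the Brownian motion with generator $D\Delta$ and $Y_0=0$. Let $\m$ be the distribution of the path $y+Y$ when $y$ is distributed according to Lebesgue measure. Then $\omega$ is a Poisson process of paths with intensity $\rho\m$, and it is invariant under shifts in space and time. We assume $D>0$, except that $D=0$ is allowed in Theorem \ref{t:stable} and in the results used to prove it.

For sets $K_s\subset\R^d$, the probability that no trap satisfies $w_s\in K_s$ for any $s$ is
\[
\exp\big(-\rho\,\m(w_s\in K_s\text{ for some }s)\big)=\exp\Big(-\rho\,\ex\Big|\bigcup_s(K_s-Y_s)\Big|\Big).
\]
The mean volume of the Wiener sausage of radius $r$ up to time $t$ equals $v(t)+2r$ if $d=1$. If $d=2$, it is asymptotic to $4\pi Dt/\log(t/r^2)$ as $t/r^2\to\infty$, by \cite{Sp} and scaling.

Given $t$, call a path \emph{fast} if $\sup_{s\le t}|w_s-w_0|>t^2$, and \emph{slow} otherwise. Gaussian tails give, for large $t$ and every $y$,
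\begin{equation}\label{fast}
\m\big(w\text{ is fast and visits }B(y,e^{3t})\text{ during }[0,t]\big)\le e^{-t^2}.
\end{equation}
A slow path cannot visit two sets more than $2t^2$ apart during $[0,t]$.

\subsection{Notation}
Constants $c,C$ may change from line to line. They may depend on parameters that are held fixed, but not on $t$. We write $\omega_d=|B(0,1)|$. By translation invariance and monotonicity in $t$, it suffices to study $u(t)=u^\omega(t,0)$ for integer $t$. Given $\ell\ge2$, the \emph{cells} are the cubes $z+[-\ell/2,\ell/2)^d$, $z\in\ell\Z^d$. We often use H\"older's inequality in the form
\begin{equation}\label{holder}
\log\ex\exp\Big(\frac1T\int_0^TF_\tau\,d\tau\Big)\le\frac1T\int_0^T\log\ex\,e^{F_\tau}\,d\tau.
\end{equation}

\section{The upper bound}\label{s:up}

\subsection{Preliminary estimates}
The first lemma replaces the traps by the cells containing them.

\begin{lemma}\label{l:cell}
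Let $p\in(1,2]$, $\ell\ge2$, and
\[
\kappa=\frac{p-1}2\inf_{|y|\le\sqrt d\,\ell}\ex_0(W\wedge1)(y+X_1).
\]
Let $O(s,x)=1$ if the cell of $x$ contains a trap at time $s+1$, and $O(s,x)=0$ otherwise. Then for integer $t$,
\[
u(t+1)^p\le\tilde u(t):=\ex_0\Big[e^{-\kappa\int_0^tO(s,X_s)\,ds}\Big].
\]
Under {\bf(P)} we have $\kappa>0$, and under {\bf(T)} we have $\kappa\ge e^{-C(\log\ell)^\beta}$.
\end{lemma}
\begin{proof}
Fix $\omega$ and let $q=p/(p-1)$. Put $f(s)=V^\omega(s+1,X_{s+1})\wedge1$, and let $g(s)$ be its conditional expectation given $(X_r)_{r\le s}$. Since $e^{-qf}\le1-f/2$, successive conditioning gives, for each $\tau\in[0,1)$,
\[
\ex_0\exp\sum_{k=0}^{t-1}\Big(\tfrac12g(\tau+k)-qf(\tau+k)\Big)\le1.
\]
By \eqref{holder}, $\ex_0\exp\int_0^t(g/2-qf)\,ds\le1$. H\"older's inequality with exponents $q$ and $p$ now yields
\[
u(t+1)\le\ex_0\Big[e^{\int_0^t(g/(2q)-f)}\,e^{-\int_0^tg/(2q)}\Big]\le\Big(\ex_0\,e^{-\frac{p-1}2\int_0^tg}\Big)^{1/p}.
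\]
Finally, $\frac{p-1}2g(s)\ge\kappa O(s,X_s)$. The bounds on $\kappa$ follow from {\bf(P)} and Lemma \ref{l:jump}(a).
\end{proof}

Shifting the clock of the traps does not change their law. So when estimating $\tilde u$, we let $O(s,x)$ refer to the traps at time $s$. The next lemma passes to a sparse set of times.

\begin{lemma}\label{l:sample}
Let $Z$ be a measurable process with countable state space, independent of $\omega$, and let $\varphi(s,z)\ge0$ be a bounded measurable random field determined by $\omega$. Let $t=nT$, $\delta\in(0,1]$, and $s_i=\tau+(i-1)T$ for $1\le i\le n$. Then
\[
\EQ\Big[\Big(\ex\,e^{-\int_0^t\varphi(s,Z_s)ds}\Big)^\delta\Big]\le\sup_{0\le\tau<T}\sum_{z_1,\dots,z_n}\pr(Z_{s_i}=z_i,\ i\le n)^\delta\ \EQ\,e^{-\delta T\sum_i\varphi(s_i,z_i)}.
\]
\end{lemma}
\begin{proof}
The integral is the average over $\tau\in[0,T)$ of $T\sum_i\varphi(s_i,Z_{s_i})$. Apply \eqref{holder} to $\ex$ and then to $\EQ$. Then use $(\sum a_j)^\delta\le\sum a_j^\delta$.
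\end{proof}

The third lemma says that keeping sparse space-time cells empty is as costly as keeping a ball empty all the time, wherever the cells are placed.

\begin{lemma}\label{l:pascal}
Let $d\le2$ and $\eps>0$. There is $K$ with the following property. Suppose that $T\ge1$, $n\ge K$, $n\ell^d\ge Kv(nT)$, and that the times $s_1,\dots,s_n$ satisfy $s_{i+1}-s_i\ge T$. Then for any cells $Q_1,\dots,Q_n$,
\[
\m(w_{s_i}\in Q_i\text{ for some }i)\ge(1-\eps)v(nT).
\]
\end{lemma}
\begin{proof}
Let $f_i$ be the $\m$-measure of the paths for which $i$ is the first index with $w_{s_i}\in Q_i$. We have to bound $F=\sum f_i$ from below. The heat kernel of $Y$ at time $s$ is at most $(4\pi Ds)^{-d/2}$, and $\m(w_{s_j}\in Q_j)=\ell^d$. The Markov property therefore gives
\begin{equation}\label{renew}
1\le\ell^{-d}f_j+\sum_{i<j}f_i\,\big(4\pi DT(j-i)\big)^{-d/2},\qquad j\le n.
\end{equation}
If $d=2$, averaging over $j$ gives
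\[
\frac1F\le\frac1{n\ell^2}+\frac{1+\log n}{4\pi DnT},
\]
which suffices.

If $d=1$, fix a small $\eta>0$, assume $\eta n\ge1$, and put $g_j=(n+\eta n-j)^{-1/2}$. Then
\[
g_j\le(\eta n)^{-1/2},\qquad\sum_{j\le n}g_j\ge2\sqrt n(1-\sqrt\eta),\qquad\sum_{i<j\le n}g_j(j-i)^{-1/2}\le\pi.
\]
The last bound holds because $(x(N-x))^{-1/2}$ is convex on $(0,N)$ and has integral $\pi$. Multiplying \eqref{renew} by $g_j/(2\sqrt n)$ and summing, we get
\[
\frac{1-\sqrt\eta}F\le\frac1{2\sqrt\eta\,n\ell}+\frac1{v(nT)}.
\]
Choose $\eta$ small and then $K$ large.
\end{proof}

\subsection{A general exponential bound}

\begin{theorem}\label{t:exp}
Assume {\bf(P)}, and suppose that $\int_{|z|>1}e^{c(\log|z|)^\beta}\nu(dz)<\infty$ for some $c>0$ and $\beta\ge1$ with $d\beta>2$. Then $\limsup_{t\to\infty}t^{-1}\log u(t)<0$, $\Q$-a.s.
\end{theorem}
\begin{proof}
By monotonicity it suffices to bound $\tilde u(t)$ for $t=2^{J+1}$, with $p=2$ and a large fixed $\ell$. The constants $c,C,K$ in this proof do not depend on $\ell$.

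Put $\xi_k=\log(2+\sup_{k\le s\le k+1}|X_s-X_k|)$. The function $(\log(e^\beta+r))^\beta$ is concave on $[0,\infty)$, hence subadditive. So \cite[Theorems 25.3 and 25.18]{Sa} show that the i.i.d.\ variables $\xi_k^\beta$ have an exponential moment. Thus for some $K$ the inequality
\begin{equation}\label{tame}
\sum_{k<t}\xi_k^\beta\le Kt
\end{equation}
fails with probability at most $e^{-t}$. We will show that, $\Q$-a.s.\ for large $J$, \emph{every} path satisfying \eqref{tame} has $O(s,X_s)=1$ on at least half of $I=[t/2,t)$. This gives $\tilde u(t)\le e^{-t}+e^{-\kappa t/4}$ and proves the theorem.

\textsc{Densities on successive scales.} Let $\mathcal G_s$ be generated by the traps up to time $s$. Put $r_0=0$ and $r_j=2^{j-1}$ for $j\ge1$. For $s\in I$ and $0\le j\le J+1$, define
\[
N_j(s,x)=\ell^{-d}\,\EQ\big[\text{number of traps in the cell of $x$ at time }s\mid\mathcal G_{s-r_j}\big].
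\]
Set $N_{J+2}=\rho$ and $\Delta_j=(N_{j+1}\wedge\rho-N_j)_+$. Telescoping the variables $N_j\wedge\rho$ gives
\begin{equation}\label{tele}
\rho\,(1-O)\le\rho-N_0\wedge\rho\le\sum_{j=0}^{J+1}\Delta_j.
\end{equation}
Each trap contributes at most $1/m_j$ to $N_j$, where $m_j=c\max(\ell^d,2^{jd/2})$. For $j\le J$, conditionally on $\mathcal G_{s-r_{j+1}}$, these contributions are independent and have total mean $N_{j+1}$. For $j=J+1$ they form a Poisson sum with mean $\rho$, and we do not condition. In both cases the expectation of $e^{-hN_j}$, $h\ge0$, is at most $\exp(-(N_{j+1}\wedge\rho)m_j(1-e^{-h/m_j}))$. Chernoff's bound gives $\Q(\Delta_j>y)\le e^{-m_jy^2/(2\rho)}$, and hence
\begin{equation}\label{subg}
\EQ\,e^{m_j\Delta_j(s,x)^2/(4\rho)}\le2,
\end{equation}
both with the same conditioning.

\textsc{A bound for all paths.} Let $T_j=2^j\wedge(t/2)$ and $n_j=t/(2T_j)$. For $\tau\in[0,T_j)$ and $1\le i\le n_j$ put $s_i=t/2+\tau+(i-1)T_j$. With $\sigma_0=0$, define
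\[
S_j(\tau)=\sum_{\sigma_1,\dots,\sigma_{n_j}\in\Z^d}\ \prod_{i=1}^{n_j}(1+|\sigma_i-\sigma_{i-1}|)^{-d-1}\,e^{m_j\Delta_j(s_i,\ell\sigma_i)^2/(4\rho)}.
\]
For $j\le J$ the times $s_i$ are $r_{j+1}$ apart, and $n_{J+1}=1$. So \eqref{subg} can be applied to one factor at a time, and $\EQ S_j(\tau)\le C^{n_j}$. By Markov's inequality and the Borel--Cantelli lemma, $\Q$-a.s.\ for large $J$ and all $j\le J+1$, the average of $S_j(\tau)$ over $\tau$ is at most $tC^{n_j}$.

Now take any path satisfying \eqref{tame}, and let $\ell\sigma_i$ be the centre of the cell of $X_{s_i}$, with $s_0=0$. Then
\[
\log(1+|\sigma_i-\sigma_{i-1}|)\le C\log\big(2(s_i-s_{i-1})\big)+\max\xi_k,
\]
where the maximum is over those $k$ for which $[k,k+1]$ meets $[s_{i-1},s_i]$. Each $k$ occurs for at most three values of $i$. By H\"older's inequality and \eqref{tame},
\[
\sum_i\log(1+|\sigma_i-\sigma_{i-1}|)\le C\log t+Cn_j\log(2T_j)+n_j^{1-1/\beta}(3Kt)^{1/\beta}\le Cn_jT_j^{1/\beta}.
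\]
Bound $S_j(\tau)$ from below by the single term belonging to this path, take logarithms, and average over $\tau$. Jensen's inequality gives
\[
\frac{m_j}{4\rho T_j}\int_I\Delta_j(s,X_s)^2\,ds\le Cn_jT_j^{1/\beta}.
\]
Since $|I|=n_jT_j$, the Cauchy--Schwarz inequality and \eqref{tele} yield
\[
\frac1{|I|}\int_I\big(1-O(s,X_s)\big)\,ds\le C\sum_{j\ge0}\bigg(\frac{2^{j/\beta}}{\max(\ell^d,2^{jd/2})}\bigg)^{1/2}.
\]
Because $1/\beta<d/2$, the series converges and tends to $0$ as $\ell\to\infty$. Fix $\ell$ so that the right side is at most $1/2$.
\end{proof}

\section{The lower bound}\label{s:low}

\subsection{Finding a rare configuration}

\begin{lemma}\label{l:find}
Let $G_t$ be an event determined by the trajectories on $[0,t]$ of the traps that visit $B(0,t)$ during $[0,t]$. Suppose that $\Q(G_t)\ge e^{-x_t}$, where $t^c\le x_t\le t$ for some $c>0$. Let $\eps\in(0,1]$. For large $t$, with probability at least $1-2e^{-t}$, there is $z$ with $|z|\le e^{(1+\eps)x_t/d}$ and $\omega-z\in G_t$.
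\end{lemma}
\begin{proof}
Let $\omega'$ consist of the slow traps. The events $\{\omega'-z\in G_t\}$, $z\in5t^2\Z^d$, are independent. By \eqref{fast}, each has probability at least $e^{-x_t}/2$. At least $ct^{-2d}e^{(1+\eps)x_t}$ of these points $z$ lie in the given ball, so all the corresponding events fail with probability at most $e^{-t}$. By \eqref{fast} again, the probability that a fast trap visits one of the balls $B(z,t)$ is at most $e^{-t}$.
\end{proof}

\subsection{Two general lower bounds}

\begin{theorem}\label{t:low}
Assume {\bf(T)}. Let $r_t:[0,t]\to[M_0,t-a]$ be step functions, and put
\[
b_t=\ex\Big|\bigcup_{s\le t}B(Y_s,r_t(s)+a)\Big|.
\]
Suppose that $t^c\le\rho b_t\le t$ for large $t$. Then, $\Q$-a.s.\ as $t\to\infty$ through the integers,
\[
\log u(t)\ge-(1+o(1))\,\theta\Big(\frac{\rho b_t}d\Big)^\beta+\log\inf_{|y|<1}\pr_y\big(|X_s|<r_t(s+1)\text{ for all }s\le t-1\big).
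\]
Moreover, $\EQ u(t)\ge e^{-\rho b_t}\,\pr_0(|X_s|<r_t(s)\text{ for all }s\le t)$.
\end{theorem}
\begin{proof}
Let $G_t$ be the event that, for all $s\le t$, no trap is in $B(0,r_t(s)+a)$ at time $s$. Then $\Q(G_t)=e^{-\rho b_t}$, which gives the annealed bound.

By Lemma \ref{l:find}, $\Q$-a.s.\ for large $t$ there is $z$ with $|z|\le e^{(1+\eps)\rho b_t/d}$ and $\omega-z\in G_t$. Use Lemma \ref{l:jump}(a) to bring the process to $B(z,1)$ at time $1$, and then keep it in $B(z,r_t(s))$ for $1\le s\le t$. Such a path meets the potential only in $[0,1]\times B(0,M_0)$, where $V^\omega$ is a.s.\ bounded. Use the asymptotics of $\nu_*$ and let $\eps\downarrow0$.
\end{proof}

For $d=1$ and $\beta=2$ the jump in this proof costs $e^{-ct}$. The next theorem does better.

\begin{theorem}\label{t:zero}
{\rm(a)} Under {\bf(P)}, $\liminf_{t\to\infty}t^{-1}\log u(t)>-\infty$, $\Q$-a.s.

{\rm(b)} If $d=1$ and {\bf(T)} holds with $\beta\le2$, then $t^{-1}\log u(t)\to0$, $\Q$-a.s.
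\end{theorem}
\begin{proof}
For $S\in\mathbb N$ and $M>1$ put
\[
Z(S,M)=\inf_{|x|<1}\ex_x\Big[e^{-\int_0^SV^\omega(s,X_s)ds};\ |X_s|<M\text{ for all }s\le S,\ |X_S|<1\Big].
\]
It is measurable for the completed $\sigma$-field, by the projection theorem. We write $\Q_\rho$ and $\mathbb E_\rho$ to show the intensity, and define
\[
\Lambda(\rho)=\inf_{S,M}S^{-1}\,\mathbb E_\rho[-\log Z(S,M)].
\]
By the Markov property, $u(kS)$ is at least the product of $k$ successive time shifts of $Z(S,M)$. This stationary sequence is mixing. Indeed, the $\m$-measure of the paths that visit a given ball in two time windows of fixed length tends to $0$ as the windows move apart. The ergodic theorem gives $\liminf t^{-1}\log u(t)\ge-\Lambda(\rho)$ a.s.

(a) Let $Z^0$ be the value of $Z$ for zero potential, and put $V_M(s)=\|W\|_\infty\#\{w:|w_s|<M+a\}$. Then
\begin{equation}\label{crude}
-\log Z(S,M)\le-\log Z^0(S,M)+\int_0^SV_M(s)\,ds.
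\end{equation}
By {\bf(P)} there is $M_1$ with $Z^0(1,M_1)>0$, and so $Z^0(S,M_1)\ge e^{-CS}$. Hence $\Lambda(\rho)<\infty$.

(b) By Lemma \ref{l:H}(b), and by {\bf(P)} applied to the last unit of time, $Z^0(S,M)\ge c(r)e^{-CSH(r)}$ for $M\ge M(r)$. Since $H(r)\to0$ as $r\to\infty$, \eqref{crude} shows that $\Lambda(\rho)\to0$ as $\rho\to0$. We claim that
\begin{equation}\label{rec}
\Lambda(\rho)\le\Lambda((1-\eps)\rho)+C_1\rho^2\eps^4,\qquad0<\eps<1,
\end{equation}
where $C_1$ depends only on $\theta$ and $D$. Iterating \eqref{rec} gives $\Lambda(\rho)\le C_1\rho^2\eps^3$ for every $\eps$, and thus $\Lambda(\rho)=0$.

To prove \eqref{rec}, put $\rho'=(1-\eps)\rho$ and fix $\eta>0$. Choose $S_0$ and $M\ge M_0+1$ such that $\mathbb E_{\rho'}[-\log Z(S_0,M)]\le(\Lambda(\rho')+\eta)S_0$. Let $S=kS_0+2$ with $k\to\infty$, and let $E=[0,1]\cup[S-1,S]$. Define $G_S$ by two requirements:
\begin{itemize}
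\item the product of the $k$ time shifts of $Z(S_0,M)$ that fill $[1,S-1]$ is at least $e^{-(\Lambda(\rho')+2\eta)S}$;
\item $\int_EV_M(s)\,ds\le\eta S$.
\end{itemize}
By the ergodic theorem, $\Q_{\rho'}(G_S)\to1$.

The event $G_S$ depends only on the paths that visit $B(0,M+a)$ during $[0,S]$. For large $S$ these have $\m$-measure at most $2v(S)$. Restricted to them, $\Q_{\rho'}$ has relative entropy with respect to $\Q_\rho$ equal to some
\[
h\le2\rho v(S)\big((1-\eps)\log(1-\eps)+\eps\big)\le2\rho\eps^2v(S).
\]
The entropy inequality gives, for large $S$,
\[
\log\Q_\rho(G_S)\ge-\frac{h+\log2}{\Q_{\rho'}(G_S)}\ge-3\rho\eps^2v(S).
\]
By Lemma \ref{l:find}, with $\Q_\rho$-probability tending to $1$ there is $z$ with $|z|\le e^{6\rho\eps^2v(S)}$ and $\omega-z\in G_S$.

On this event, let the process go to $B(z,1)$ during $[0,1]$, stay in $B(z,M)$, and return to $B(0,1)$ during $[S-1,S]$. We have $-\log\nu_*(r)\le2\theta(\log r)^2$ for large $r$, and $v(S)^2=16DS/\pi$. So Lemma \ref{l:jump}(a) gives, for large $S$ and a large enough $M'=M'(S)\ge M_1$,
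\[
-\log Z(S,M')\le(\Lambda(\rho')+3\eta)S+C_1\rho^2\eps^4S+\int_EV_M(s)\,ds.
\]
By \eqref{crude} with $M_1$, the variables $S^{-1}\log Z(S,M')$ are bounded in $L^2(\Q_\rho)$. So the complementary event contributes $o(S)$ to the expectation. Let $k\to\infty$ and then $\eta\downarrow0$ to obtain \eqref{rec}.
\end{proof}

\section{Asymptotics for specific classes of processes}\label{s:spec}

\subsection{L\'evy measures with polynomial tails}

\begin{theorem}\label{t:poly}
Assume {\bf(T)} with $\beta=1$. Let $d=2$, or let $d=1$ and $\theta>2$. Then for every $x$,
\[
\lim_{t\to\infty}\frac{\log u^\omega(t,x)}{v(t)}=-\frac\theta d\,\rho\quad\Q\text{-a.s.},\qquad\lim_{t\to\infty}\frac{\log\EQ u^\omega(t,x)}{v(t)}=-\rho.
\]
\end{theorem}
\begin{proof}
\textsc{The upper bound.} Fix $p\in(1,2]$ and $\delta\in(d/\theta,1]$. Write $v=v(t)$ and $h=t/v$, so that $h\to\infty$. Choose
\[
\ell^d=(\log h)^3,\qquad n=\lfloor v/(\log h)^2\rfloor,\qquad T=t/n.
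\]
By Lemma \ref{l:cell}, $\kappa\ge(\log h)^{-C}$. Therefore
\begin{equation}\label{scales}
n\log(T\ell)=o(v),\qquad n\ell^d/v\to\infty,\qquad\delta\kappa T\ge\rho\ell^d\ \text{ for large }t.
\end{equation}
Apply Lemma \ref{l:sample} with $\varphi=\kappa O$, taking for $Z_s$ the centre of the cell of $X_s$. With $s_0=0$ and $z_0=0$, independence of increments gives
\[
\pr_0(Z_{s_i}=z_i,\ i\le n)\le\prod_i\pr_0\big(X_{s_i-s_{i-1}}\in z_i-z_{i-1}+[-\ell,\ell]^d\big).
\]
By Lemma \ref{l:jump}(b), the sum of the $\delta$-th powers of these probabilities is at most $(T\ell)^{Cn}=e^{o(v)}$.

Fix $\tau$ and $z_1,\dots,z_n$. Let $F$ be the $\m$-measure of the paths that are in the cell of $z_i$ at time $s_i$ for some $i$. Dropping one index decreases $F$ by at most $\ell^d$. Summing over the set $I$ of indices with $O(s_i,z_i)=1$, and using \eqref{scales}, we get
\[
\EQ\,e^{-\delta\kappa T\sum_iO(s_i,z_i)}\le\sum_{I}e^{-\delta\kappa T|I|}\,e^{-\rho(F-|I|\ell^d)}\le2^ne^{-\rho F}.
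\]
By Lemma \ref{l:pascal}, $F\ge(1-o(1))v$ uniformly in $\tau$ and $(z_i)$. Hence
\[
\EQ\,\tilde u(t)^\delta\le e^{-(1-o(1))\rho v}.
\]
Markov's inequality and the Borel--Cantelli lemma give $\limsup v^{-1}\log\tilde u(t)\le-\rho/\delta$ a.s. Apply Lemma \ref{l:cell}, and let $p\downarrow1$ and $\delta\downarrow d/\theta$. The annealed bound follows from the case $\delta=1$, because $\EQ u(t+1)\le(\EQ\tilde u(t))^{1/p}$.

\textsc{The lower bound.} Use Theorem \ref{t:low} with a radius $r_t$ that is constant in time. If $d=1$, we can choose $\gamma>1$, and we take $r_t=t^{1/(1+\gamma)}$. If $d=2$, we take $r_t=(\log t)^{2/\gamma}$. In both cases $b_t\sim v$ and $tH(r_t-1)=o(v)$. Lemma \ref{l:H}(b) completes the proof.
\end{proof}

For stable processes on the line with $\alpha\le1$, the cost of staying in the clearing is no longer negligible. A similar competition was found in \cite{Yu} for the annealed problem with subdiffusive traps.

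\begin{theorem}\label{t:stable}
Let $X$ have characteristic exponent $|\xi|^\alpha$, $\alpha\in(0,2)$, and let $\lambda$ be its principal Dirichlet eigenvalue in $B(0,1)$.
\begin{itemize}
\item[(i)] If $d=1$ and $\alpha<1$, or if $D=0$ and $d,\alpha$ are arbitrary, put
\[
\chi(\rho)=\min_{r>0}\big(\rho\omega_dr^d+\lambda r^{-\alpha}\big)=(d+\alpha)\Big(\frac{\rho\omega_d}\alpha\Big)^{\frac\alpha{d+\alpha}}\Big(\frac\lambda d\Big)^{\frac d{d+\alpha}}.
\]
\item[(ii)] If $d=\alpha=1$ and $D>0$, put
\[
\chi(\rho)=\inf_r\Big(2\rho\,\ex\sup_{s\le1}\big(Y_s+r(s)\big)+\lambda\int_0^1\frac{ds}{r(s)}\Big),
\]
where $r$ ranges over the positive step functions on $[0,1]$.
\end{itemize}
In both cases, for every $x$,
\[
\lim_{t\to\infty}\frac{\log u^\omega(t,x)}{t^{d/(d+\alpha)}}=-\chi\Big(\frac{d+\alpha}d\,\rho\Big)\quad\Q\text{-a.s.},\qquad\lim_{t\to\infty}\frac{\log\EQ u^\omega(t,x)}{t^{d/(d+\alpha)}}=-\chi(\rho).
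\]
\end{theorem}

The proof uses the following case of the rearrangement inequality of Drewitz, Sousi and Sun \cite{DSS}. For a set $U$ of finite measure, let $r(U)$ be the radius of a ball of volume $|U|$. Then for $s_1<\dots<s_n$,
\begin{equation}\label{dss}
\m(w_{s_i}\in U_i\text{ for some }i)\ge\ex\Big|\bigcup_iB(Y_{s_i},r(U_i))\Big|.
\end{equation}
In case (i) we need only $n=1$, where this is trivial.

\begin{proof}
\textsc{The upper bound.} Fix $p\in(1,2]$, $\delta\in(\frac d{d+\alpha},1]$, $\eps\in(0,1)$ and $n\in\mathbb N$. Put $T=t/n$ and $\ell=(\log t)^2$, so that $(\log t)^{-C}\le\kappa\le1$.

\emph{Step 1: reduction to eigenvalues.} Let $L_0=t^{2/\alpha}$ and $L_1=\sqrt d\,tL_0$. Write $X=X'+X''$, where $X'=X^{(L_0)}$ and $X''$ is the independent sum of the large jumps. By Lemma \ref{l:H}(a), the event $\{\sup_{s\le t}|X'_s|<L_1\}$ fails with probability at most $e^{-t}$.

Let $Z_s$ be a point of $L_1\Z^d$ nearest to $X''_s$. Let $U(s,z)$ be the union of the cells that meet $z+[-2L_1,2L_1]^d$ and contain no trap at time $s$. On the event above, $O(s,X_s)$ is the indicator of $\{X_s\notin U(s,Z_s)\}$. Put
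\[
\mu(r)=\inf\Big\{\mathcal E(f,f)+\kappa\int_{|x|\ge r}f^2:\ \|f\|_2=1\Big\},\qquad\varphi(s,z)=\mu\big(r(U(s,z))\big)\le1.
\]
By the fractional P\'olya--Szeg\H o inequality and the Hardy--Littlewood inequality, for every set $U$ of finite measure,
\[
\mathcal E(f,f)+\kappa\int_{U^c}f^2\ge\mu(r(U))\|f\|_2^2.
\]

The characteristic exponent of $X'$ is at least $|\xi|^\alpha-Ct^{-2}$. In particular the density of $X_1'$ is bounded in $L^2$, uniformly in $t$. Condition on $X''$, and consider the Feynman--Kac propagator of $X'$ over $[1,t]$ with potential $\kappa\mathbf 1\{x+X_s''\notin U(s,Z_s)\}$. The energy inequality for the corresponding parabolic equation bounds its $L^2$ norm by $C\exp(-\int_1^t\varphi(s,Z_s)ds)$. Apply this propagator to $\mathbf 1_{B(0,L_1)}$ and pair the result with the density of $X_1'$. We obtain
\[
\tilde u(t)\le e^{-t}+t^C\,\ex\,e^{-\int_0^t\varphi(s,Z_s)ds}.
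\]

\emph{Step 2: the fractional moment.} We apply Lemma \ref{l:sample}. By independence, for $s\le t$,
\[
\pr(X''_s\in z+[-L_1,L_1]^d)\le2\,\pr_0(X_s\in z+[-2L_1,2L_1]^d).
\]
So Lemma \ref{l:jump}(b), with $L_1$ in place of $\ell$, gives $\sum\pr(Z_{s_i}=z_i,\ i\le n)^\delta\le t^{Cn}$.

Fix $\tau$ and $(z_i)$, and let $U=(U_1,\dots,U_n)$ be a possible value of $(U(s_i,z_i))_{i\le n}$. Write $\m(U)$ for the left side of \eqref{dss}. The value $U$ is taken with probability at most $e^{-\rho\m(U)}$. There are at most $t^{Cnk}$ values for which the largest $U_i$ consists of $k$ cells, and each of them has $\m(U)\ge k\ell^d$. Hence $\sum_Ue^{-\eps\rho\m(U)}\le2$ for large $t$. It follows that
\begin{equation}\label{frac}
\EQ\,\tilde u(t)^\delta\le e^{-\delta t}+t^{Cn}e^{-\delta\Phi},\qquad\Phi=\inf_{\tau,U}\Big((1-\eps)\frac\rho\delta\,\m(U)+T\sum_i\mu(r(U_i))\Big).
\end{equation}

By scaling, $r^\alpha\mu(r)$ is the bottom of the spectrum of $(-\Delta)^{\alpha/2}+\kappa r^\alpha\mathbf 1_{\{|x|\ge1\}}$. This increases to $\lambda$ as $\kappa r^\alpha\to\infty$. Since $\mu$ is nonincreasing, there is $r_*\le(\log t)^C$ such that $\mu(r)\ge(1-\eps)\lambda(r\vee r_*)^{-\alpha}$ for all $r$. Replacing $r(U_i)$ by $r(U_i)\vee r_*$ increases the right side of \eqref{dss} by at most $n\omega_dr_*^d$.

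In case (i), take $n=1$. Then
\[
\Phi\ge(1-\eps)\chi(\rho/\delta)\,t^{d/(d+\alpha)}-(\log t)^C.
\]
In case (ii), Brownian scaling gives the same bound with $\chi$ replaced by
\[
\chi_n(\rho)=\inf\Big(\rho\,\ex\Big|\bigcup_iB(Y_{s_i},r_i)\Big|+\frac\lambda n\sum_i\frac1{r_i}\Big),
\]
where the infimum is over $r_i>0$ and $s_i\in[\frac{i-1}n,\frac in)$. Step 3 shows that $\liminf_n\chi_n\ge\chi$. Given this, both upper bounds follow from \eqref{frac} as in Theorem \ref{t:poly}, since $\chi$ is concave and therefore continuous.

\emph{Step 3: passage to continuous time in case} (ii). It suffices to consider $s_i,r_i$ for which the expression defining $\chi_n(\rho)$ is at most $\chi(\rho)+1$. Let $r$ be the step function equal to $r_i$ on the $i$-th interval. Let $\Omega_n$ be the largest oscillation of $Y$ on one of these intervals. Let $N$ be the part of the range $Y[0,1]$ that is not covered by the intervals $B(Y_{s_i},r_i)$. The range is an interval containing all their centres, so
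\[
\Big|\bigcup_iB(Y_{s_i},r_i)\Big|\ge\sup_{s\le1}(Y_s+r(s))-\inf_{s\le1}(Y_s-r(s))-2\Omega_n-|N|.
\]
Since $Y$ is symmetric and $\ex\,\Omega_n\to0$, it remains to show that $\ex|N|\to0$ uniformly in $s_i,r_i$.

For $\eta>0$, the set $\{s:r(s)\le\eta\}$ has measure at most $C\eta$. If $\Omega_n<\eta$, then $Y_s\in N$ only for $s$ in this set. In terms of the occupation density $\mathcal L$ of $Y$ on $[0,1]$, this means $\int_N\mathcal L\le C\eta$, and hence
\[
|N|\le C\sqrt\eta+\big|\{y\in Y[0,1]:\mathcal L(y)\le\sqrt\eta\}\big|.
\]
Almost surely $\mathcal L>0$ a.e.\ on the range, and always $|N|\le|Y[0,1]|$. Let $n\to\infty$ and then $\eta\downarrow0$, using dominated convergence.

\textsc{The lower bound.} Let $R=t^{1/(d+\alpha)}$ and $r_t(s)=R\,r(s/t)$. Here $r$ is a positive constant in case (i), and a positive step function in case (ii). In case (i) we have $b_t\sim\omega_dr^dR^d$, because either $D=0$, or $d=1$ and $\sqrt t=o(R)$. In case (ii) the sausage is an interval, and $b_t\sim2R\,\ex\sup_{s\le1}(Y_s+r(s))$.

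By intrinsic ultracontractivity \cite{Ku}, the Dirichlet heat kernel of $B(0,1)$ is at least $ce^{-\lambda s}$ for $s\ge1$ and both arguments in $B(0,1/2)$. Use this, after scaling, on each interval where $r$ is constant, and require the process to be in $B(0,R\min r/2)$ at the end of each interval. The confinement probabilities in Theorem \ref{t:low} are then at least $c\exp(-\lambda R^d\int_0^1r(s)^{-\alpha}ds)$. Apply that theorem with $\beta=1$, $\theta=d+\alpha$, and optimize over a countable family of functions $r$.
\end{proof}

\subsection{L\'evy measures with lighter tails}
When $\beta>1$, many short jumps are cheaper than one long jump with the same total entropy. A bound on the total entropy of the path is then too weak. We show instead that the $k$ longest-lived clearings must be paid for by the $k$ largest jumps, for every $k$.

\begin{theorem}\label{t:log}
Let $d=1$ and assume {\bf(T)} with $1<\beta<2$. Then for every $x$,
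\[
\lim_{t\to\infty}\frac{\log u^\omega(t,x)}{t^{\beta/2}}=-\theta\big(4\rho\sqrt{D/\pi}\big)^\beta\qquad\Q\text{-a.s.}
\]
\end{theorem}
\begin{proof}
\textsc{The upper bound.} Put $\Psi=(\rho v(t))^\beta$. Fix $p\in(1,2]$, $\theta'<\theta$ and a small $\eps>0$. Take $\ell=(\log t)^3$, so that $\kappa\ge t^{-o(1)}$. For $\tau\in[0,1)$ let
\[
u_\tau=\ex_0\exp\Big(-\kappa\sum_{k=0}^{t-1}O(\tau+k,X_{\tau+k})\Big).
\]
We will prove that for large $t$ and every $\tau$,
\begin{equation}\label{goal}
\Q\big(u_\tau>3e^{-\theta'(1-8\eps)\Psi}\big)\le t^{-3}.
\end{equation}
This suffices. Indeed, by Fubini's theorem and the Borel--Cantelli lemma, a.s.\ for large $t$ the event in \eqref{goal} occurs only for a set of $\tau$ of measure at most $\eps$. Also $u_\tau\le1$, and $\log\tilde u(t)\le\int_0^1\log u_\tau\,d\tau$ by \eqref{holder}. It then remains to let $\eps\downarrow0$, $p\downarrow1$ and $\theta'\uparrow\theta$.

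\emph{Step 1: a good event.} A \emph{list} is a finite nonempty sequence of pairs $(k_i,y_i)\in\{0,\dots,t-1\}\times\ell\Z$. Put $y_0=0$. The \emph{mass} of the list is the $\m$-measure of the paths that are in the cell of $y_i$ at time $\tau+k_i$ for some $i$. The list is \emph{vacant} if no trap is such a path, which has probability $e^{-\rho\cdot\mathrm{mass}}$. Consider the event that every vacant list satisfies
\begin{equation}\label{list}
\rho\cdot\mathrm{mass}\le3\log t+\sum_i\big(2\log t+(1+\eps)\log(1+|y_i-y_{i-1}|)\big).
\end{equation}
By a union bound, it fails with probability at most $t^{-3}\sum_{n\ge1}(C/t)^n\le t^{-3}$. From now on we assume that it holds.

\emph{Step 2: three unlikely behaviours.} Let $x_1\ge\dots\ge x_N$ be the logarithms of the sizes of those jumps of $X$ in $[0,t]$ that exceed $t$. Put $x_i=0$ for $i>N$. We claim that no path has all three properties
\begin{equation}\label{three}
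\sum_ix_i^\beta<(1-8\eps)\Psi,\qquad\sup_{s\le t}|X^{(t)}_s|<t^2,\qquad\sum_{k<t}O(\tau+k,X_{\tau+k})<\eps t.
\end{equation}
The claim implies \eqref{goal}. To see this, note that since $\beta>1$,
\[
\ex_0\,e^{\theta'\sum x_i^\beta}=\exp\Big(t\int_{|z|>t}\big(e^{\theta'(\log|z|)^\beta}-1\big)\nu(z)\,dz\Big)\to1.
\]
So the first property fails with probability at most $2e^{-\theta'(1-8\eps)\Psi}$. The second fails with probability at most $e^{-t}$, by Lemma \ref{l:H}(a). Paths violating the third have weight at most $e^{-\eps\kappa t}$ in $u_\tau$, and $\kappa t/\Psi\to\infty$.

\emph{Step 3: sites.} Suppose that a path satisfies \eqref{three}. Since $N(\log t)^\beta\le\Psi$, we have $N+1\le t^{\beta/2}$. The process $X''=X-X^{(t)}$ takes at most $N+1$ values on $[0,t]$. Join two of them if they are at most $6t^2$ apart, and call the connected components \emph{sites}. Each site has diameter at most $6t^3$. Cells visited by $X$ while $X''$ is in different sites are more than $2t^2$ apart.

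For each site, count the $k<t$ for which $X''_{\tau+k}$ is in the site and $O(\tau+k,X_{\tau+k})=0$. Discard the sites whose count is less than $t^{(2-\beta)/4}$. Their total count is $o(t)$. The remaining counts $t_1\ge t_2\ge\dots\ge t_q$ therefore satisfy $\sum t_j\ge(1-2\eps)t$.

For the $j$-th site, put $T_j=\lceil\sqrt{t_j}(\log t)^2\rceil$ and keep every $T_j$-th of its $t_j$ times, together with the cell occupied by $X$ at that time. This gives a vacant list of length $n_j=\lfloor t_j/T_j\rfloor$. Uniformly in $j$, we have $n_j\to\infty$, $n_jT_j\sim t_j$ and $n_j\ell/v(t_j)\to\infty$. By Lemma \ref{l:pascal}, the list has mass at least $(1-\eps)v(t_j)$.

\emph{Step 4: majorization.} Fix $k\le q$. Concatenate the lists of the sites $1,\dots,k$, in the order in which $X''$ first enters these sites. No slow path contributes to two of the lists. So by \eqref{fast}, the total mass is at least $(1-\eps)\sum_{j\le k}v(t_j)-1$.

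Within a site, $\log(1+|y_i-y_{i-1}|)\le C\log t$. For the first entry of a site, this bound holds after adding the largest of the $x$'s that occur between the first entrance to the preceding site (or time $0$) and the first entrance to this one. These $k$ time intervals are disjoint, so the added terms sum to at most $x_1+\dots+x_k$. Thus \eqref{list} gives
\[
(1-\eps)\rho\sum_{j\le k}v(t_j)\le C\log t\sum_{j\le k}n_j+(1+\eps)\sum_{j\le k}x_j.
\]
Since $n_j\log t\le\sqrt{t_j}/\log t$, we conclude that for large $t$,
\[
\sum_{j\le k}(1-3\eps)\rho v(t_j)\le\sum_{j\le k}x_j\qquad\text{for every }k\le q.
\]
Both sequences are nonincreasing, and $x\mapsto x^\beta$ is convex and increasing. The weak majorization inequality of Tomi\'c and Weyl therefore applies. Together with the subadditivity of $s\mapsto s^{\beta/2}$, it gives
\[
\sum_jx_j^\beta\ge(1-3\eps)^\beta\sum_j(\rho v(t_j))^\beta\ge(1-3\eps)^\beta(1-2\eps)^{\beta/2}\,\Psi\ge(1-8\eps)\Psi.
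\]
This contradicts \eqref{three} and proves the claim.

\textsc{The lower bound.} Apply Theorem \ref{t:low} and Lemma \ref{l:H}(b) with $r_t=t^{1/3}$. Then $b_t\sim v(t)$ and $tH(r_t-1)\le Ct^{1/3}$.
\end{proof}

We can now state the threshold for exponential decay.

\begin{theorem}\label{t:dich}
Assume {\bf(T)} and let $x\in\R^d$. If $d\beta\le2$, then $t^{-1}\log u^\omega(t,x)\to0$, $\Q$-a.s. If $d\beta>2$, then $\Q$-a.s.
\begin{equation}\label{linear}
-\infty<\liminf_{t\to\infty}\frac{\log u^\omega(t,x)}t\le\limsup_{t\to\infty}\frac{\log u^\omega(t,x)}t<0.
\end{equation}
\end{theorem}
\begin{proof}
If $d\beta\le2$, then either $d=1$ and Theorem \ref{t:zero}(b) applies, or $d=2$, $\beta=1$ and Theorem \ref{t:poly} applies. If $d\beta>2$, then {\bf(T)} implies the assumptions of Theorems \ref{t:exp} and \ref{t:zero}(a).
\end{proof}

\begin{example}\rm
(1) \emph{Isotropic stable processes.} Theorems \ref{t:poly} and \ref{t:stable} give the exact limit for every $\alpha\in(0,2)$ when $d\le2$. When $d\ge3$, \eqref{linear} holds.

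(2) \emph{Layered stable processes.} Let $\nu(z)$ be of stable type near $0$ and comparable to $|z|^{-d-\alpha}$ at infinity, with $\alpha>2$. The process is attracted to Brownian motion. Nevertheless, for $d\le2$ its quenched decay is subexponential, with $\log u^\omega\sim-(1+\alpha/d)\rho v(t)$.

(3) \emph{Relativistic, tempered and truncated stable processes, and Brownian motion.} These satisfy {\bf(P)}, and they satisfy the moment condition of Theorem \ref{t:exp} for every $\beta$. By Theorems \ref{t:exp} and \ref{t:zero}(a), \eqref{linear} holds in every dimension.
\end{example}

\end{document}
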